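\documentclass[12pt]{article}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage{hyperref}
\setcitestyle{authoryear,open={(},close={)}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{definition}{Definition}

\title{Priority Lists and Interim Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{vs2022} proves an approximate version of Border's theorem for one-to-one matching. If an interim allocation satisfies the natural necessary inequalities, then half of it is realizable, and in fact by a lottery over truncated greedy allocations.

I give an elementary proof of the complete theorem. The existing proofs rest on separating hyperplanes. The proof here instead corrects one coordinate at a time, by sliding an entry down a priority list and mixing two adjacent positions. It uses no result from convex analysis, and it constructs the lottery.
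\end{abstract}

A designer must match agents with items, and may condition the match on the whole profile of agents' types. Each agent sees only their own type. What matters for their incentives is therefore the \textit{interim allocation}: the probability of receiving each item, given that type. The designer would like to choose these probabilities directly, and so needs to know which choices are \textit{realizable} by some matching rule.

With one item, this question goes back to \citet{maskin1984} and \citet{matthews1984}. It was answered by \citet{border1991}, and under more general constraints by \citet{che2013}. With several items and unit demand, there are complexity-theoretic obstacles to a comparable answer \citep{gopalan2018}. The main theorem of \citet[Theorem 3]{vs2022} gives an approximate one. If $Q$ satisfies a Border-type necessary condition, then $\frac12 Q$ is stochastically dominated, along any priority order, by the greedy allocation for that order. Moreover, $\frac12 Q$ is \textit{exactly} a mixture of truncated greedy allocations, and hence realizable.

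The domination is the familiar fact that a maximal matching is at least half as large as a maximum one \citep[see][]{korte1978}, and I prove it as Valenzuela-Stookey does. The substance of the theorem is the passage from domination to an exact mixture. He gives two proofs of this step. The first develops approximation covers of the space of linear functionals. The second, in his Appendix C, is the simplest earlier proof that I know. It takes a separating hyperplane, sorts the coordinates of its normal vector, truncates the resulting order where they change sign, and sums by parts to reach a contradiction.\footnote{\citet{derks1992} uses separation in the same way to shorten the proof of the theorem of \citet{weber1988} that the core lies in the convex hull of the marginal vectors. \citet{cai2013} use duality to write scaled realizable interim allocations as mixtures of the outputs of an approximation algorithm.}

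This paper replaces those steps with one observation. An entry placed first on a priority list receives at least its target, and an entry left off the list receives nothing. So as the entry slides down the list, its allocation crosses the target between two adjacent positions. Mixing these two lists gives the entry exactly its target, and preserves domination for all the other entries. Repeating this for each entry proves the theorem. No hyperplane or linear functional appears, and the only operation needed is to average two vectors.

The observation is formalized in Lemma \ref{lem:insertion}. The statement of that lemma is implicit in Valenzuela-Stookey's appendix; the contribution here is its proof, which I have not seen elsewhere.\footnote{Induction by slicing along a coordinate hyperplane is the standard way to show that a convex set meeting every orthant contains the origin; see \citet{yang2017} for an argument of this kind. The added ingredient here is the use of \textit{adjacent} positions, which lets inequalities on partial sums survive the slicing. Weber's proof is also inductive, but it splits a game at a tight coalition and relies on all marginal vectors coming from one set function. Greedy matchings do not, since their size depends on the order.} Sections \ref{sec:geometry} and \ref{sec:matching} contain the whole proof of the theorem, and rely on no cited result. Section \ref{sec:exact} notes that the lemma also yields the exact characterization under polymatroid constraints.

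\section{Model}

There are finite sets $I$ of agents and $N$ of items. Agent $i$ has a type in a finite set $T_i$. A \textit{state} $t\in T=\prod_i T_i$ is drawn from an arbitrary prior $\mu$, with marginals $\mu_i^\bullet$. Let
\[
\mathcal T^*=\{(i,\tau,n): i\in I,\ \tau\in T_i,\ n\in N,\ \mu_i^\bullet(\tau)>0\}.
\]
For $A\subseteq\mathcal T^*$, let $S(t,A)=\{(i,n):(i,t_i,n)\in A\}$. For any vector $z$ and set $A$ of coordinates, write $z(A)=\sum_{e\in A}z(e)$.

The \textit{ex-post polytope} $P^{XP}$ consists of the matrices $\rho\in\mathbb R_+^{I\times N}$ whose rows and columns each sum to at most one. The capacity of a set $B\subseteq I\times N$ is
\[
C(B)=\max_{\rho\in P^{XP}}\rho(B).
\]
An \textit{allocation} $q$ selects a matrix $q_t\in P^{XP}$ in each state $t$. A candidate \textit{interim allocation} is a map $Q:\mathcal T^*\to\mathbb R_+$, and its \textit{weights} are $X(i,\tau,n)=\mu_i^\bullet(\tau)\,Q(i,\tau,n)$. The allocation $q$ \textit{induces} $Q$ if $X(i,\tau,n)=\sum_{t:\,t_i=\tau}\mu(t)\,q_t(i,n)$ for every triple in $\mathcal T^*$. Equivalently,
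\begin{equation}\label{eq:weights}
X(A)=\sum_{t\in T}\mu(t)\,q_t\big(S(t,A)\big)\qquad\text{for all }A\subseteq\mathcal T^*.
\end{equation}
Call $Q$ \textit{realizable} if some allocation induces it.

\subsection{Greedy allocations}

A \textit{list} in a finite set $E$ is a sequence of distinct elements of $E$, possibly empty. An \textit{initial segment} of a list is the set of its first $k$ entries, for some $k\ge 0$. An \textit{order} is a list that contains all of $E$.

A list $L$ in $\mathcal T^*$ defines a \textit{greedy allocation} $q^L$. In state $t$, read the list from the top, and at the entry $(i,\tau,n)$ match $i$ with $n$ if $t_i=\tau$ and both are still unmatched.\footnote{This is the algorithm that \citet{vs2022} describes in words and uses in his proofs. His displayed rule, read literally, also lets rejected entries block later ones. That cannot be the intended reading. With one state and an order beginning with the pairs $(1,1),(2,1),(2,2),(3,2),(3,3)$, it would accept only one of these five, although they contain a matching of size three.} Let $Q^L$ be the induced interim allocation and $X^L$ its weights. Lists are exactly the truncations of orders, so
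\[
\mathcal Q^M=\{Q^L: L\text{ is a list in }\mathcal T^*\}
\]
is the set of \textit{truncated greedy} interim allocations. As in \citet{vs2022}, it includes the null allocation.

Finally, given an order $R$, say that $Q$ is \textit{$R$-FOSD dominated} by $\hat Q$ if their weights satisfy $X(P)\le\hat X(P)$ for every initial segment $P$ of $R$.

\section{The geometry of priority lists}\label{sec:geometry}

Let $E$ be a finite set, and let $x\in\mathbb R_+^E$ be a target vector.

\begin{definition}
A vector $z\in\mathbb R^E$ \textit{dominates $x$ along} a list $L$ if $z$ vanishes outside $L$ and $z(P)\ge x(P)$ for every initial segment $P$ of $L$.
\end{definition}

\begin{lemma}\label{lem:insertion}
Let $K\subseteq\mathbb R^E$ be convex. If for every list $L$ some point of $K$ dominates $x$ along $L$, then $x\in K$.
\end{lemma}

\begin{proof}
Use induction on $|E|$. If $E$ is empty, then $\mathbb R^E$ is a single point, and the empty list shows that $K$ is nonempty. Otherwise fix $e\in E$, and regard $K'=\{z\in K: z(e)=x(e)\}$ as a convex subset of $\mathbb R^{E\setminus\{e\}}$. It suffices to check the hypothesis for $K'$.

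Let $L$ be a list in $E\setminus\{e\}$, of length $m$. For $0\le j\le m$, let $L_j$ be $L$ with $e$ inserted after the first $j$ entries, and let $L_{m+1}=L$. Choose $z_j\in K$ dominating $x$ along $L_j$. Since
\[
z_0(e)\ \ge\ x(e)\ \ge\ 0=z_{m+1}(e),
\]
there is a $j\le m$ with $z_j(e)\ge x(e)\ge z_{j+1}(e)$. Hence some convex combination $z$ of $z_j$ and $z_{j+1}$ lies in $K'$. It vanishes outside $L\cup\{e\}$.

Let $P$ be an initial segment of $L$. If $|P|\le j$, then $P$ is an initial segment of both $L_j$ and $L_{j+1}$, so $z(P)\ge x(P)$. If $|P|>j$, then $P\cup\{e\}$ is an initial segment of both, so $z(P\cup\{e\})\ge x(P\cup\{e\})$. Cancelling $z(e)=x(e)$ again gives $z(P)\ge x(P)$.
\end{proof}

\section{Approximate characterization: matching}\label{sec:matching}

\begin{theorem}[\citealp{vs2022}, Theorem 3]\label{thm:main}
Let $Q:\mathcal T^*\to\mathbb R_+$ have weights $X$. If $Q$ is realizable, then
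\begin{equation}\tag{BM}\label{eq:BM}
X(A)\le\sum_{t\in T}\mu(t)\,C\big(S(t,A)\big)\qquad\text{for all }A\subseteq\mathcal T^*.
\end{equation}
Conversely, if \eqref{eq:BM} holds, then
\begin{enumerate}[i.]
\item $\frac12Q$ is $R$-FOSD dominated by $Q^R$, for every order $R$ on $\mathcal T^*$;
\item $\frac12Q$ lies in the convex hull of $\mathcal Q^M$;
\item $\frac12Q$ is realizable.
\end{enumerate}
\end{theorem}

\subsection{Discussion of Theorem \ref{thm:main}}

Unwinding the induction in Lemma \ref{lem:insertion} describes the lottery in part ii. Start with the empty list, and take the triples in the reverse of the order in which the induction removes them. For each triple $e$, toss one coin to choose between two adjacent positions in the current list, where omission counts as the position after the last. In the notation of that proof, the earlier position has probability
\[
\frac{x(e)-z_{j+1}(e)}{z_j(e)-z_{j+1}(e)},
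\]
and either position will do if the denominator is zero. Then run the greedy algorithm on the finished list. The positions and probabilities depend on the list built so far, but not on the state. Computing them by this recursion may take exponential time, and I make no claim of efficiency.

\subsection{Proof of Theorem \ref{thm:main}}

Necessity follows from \eqref{eq:weights}, because $q_t(B)\le C(B)$ for every $B$. Now assume \eqref{eq:BM}.

\medskip
\noindent\textit{Part i.} Fix a list $L$, an initial segment $P$ of $L$, and a state $t$. Let $M$ be the set of pairs matched while the algorithm reads $P$, so that $|M|=q^L_t(S(t,P))$. Every pair in $S(t,P)$ either belongs to $M$ or was rejected because it shares an agent or an item with a pair in $M$. Thus $S(t,P)$ is covered by $|M|$ rows and $|M|$ columns, and so $C(S(t,P))\le 2|M|$. By \eqref{eq:BM} and \eqref{eq:weights},
\begin{equation}\label{eq:half}
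\tfrac12X(P)\ \le\ \sum_{t\in T}\mu(t)\,q^L_t\big(S(t,P)\big)\ =\ X^L(P).
\end{equation}
Taking $L=R$ gives part i.

\medskip
\noindent\textit{Part ii.} The vector $X^L$ vanishes outside $L$, so by \eqref{eq:half} it dominates $\frac12X$ along $L$. Lemma \ref{lem:insertion}, with $E=\mathcal T^*$ and $K$ the convex hull of the vectors $X^L$, gives $\frac12X=\sum_L p_LX^L$ for some probabilities $p_L$. Dividing each coordinate by $\mu_i^\bullet(\tau)>0$ gives $\frac12Q=\sum_Lp_LQ^L$.

\medskip
\noindent\textit{Part iii.} Since $P^{XP}$ is convex, $\sum_Lp_Lq^L$ is an allocation. It induces $\frac12Q$. \hfill$\qed$

\section{Exact characterization: polymatroid constraints}\label{sec:exact}

The factor $\frac12$ entered only through \eqref{eq:half}. When the greedy algorithm fills every initial segment to capacity, the same lemma gives an exact result.

Suppose there is a single divisible good, and drop the item index from the notation. For each state $t$, let $C(\cdot,t)$ be a nondecreasing submodular function on the subsets of $I$, with $C(\varnothing,t)=0$. An allocation now selects $q_t\in\mathbb R_+^I$ with $q_t(B)\le C(B,t)$ for all $B\subseteq I$. The following is Theorem 2 of \citet{vs2022} for such constraints. It contains the finite-type version of Border's theorem, in which $C(B,t)=1$ for nonempty $B$.

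\begin{corollary}
An interim allocation $Q\ge 0$ with weights $X$ is realizable if and only if $X(A)\le\sum_{t}\mu(t)\,C(S(t,A),t)$ for all $A\subseteq\mathcal T^*$.
\end{corollary}

\begin{proof}
Necessity again follows from \eqref{eq:weights}. For sufficiency, use the greedy rule of \citet{edmonds1970}. Given a list $L$ and a state $t$, let $i_1,\dots,i_r$ be the agents with $(i,t_i)$ on the list, in order of appearance, and put $B_k=\{i_1,\dots,i_k\}$. Give $i_k$ the amount $C(B_k,t)-C(B_{k-1},t)\ge0$, and give the other agents nothing.

By submodularity, an agent $i_k\in B$ receives at most $C(B\cap B_k,t)-C(B\cap B_{k-1},t)$. Summing shows that $B$ receives at most $C(B\cap B_r,t)\le C(B,t)$, so this rule is an allocation. Its weights $X^L$ vanish outside $L$. On an initial segment $P$ the amounts telescope, giving
\[
X^L(P)=\sum_t\mu(t)\,C(S(t,P),t)\ge X(P).
\]
By Lemma \ref{lem:insertion}, $X$ is a mixture of the vectors $X^L$. The same mixture of the greedy rules induces $Q$.
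\end{proof}

\end{document}
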